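\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\tld}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\title{Minimax Recovery of Degree and Codegree Distributions\\ from Sampled Networks}
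\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the degree distribution of a network, and the distribution of the number of common neighbors of $r$ vertices, can be recovered from the subgraph induced by a random sample of vertices. For $n$-vertex graphs whose degrees are at most $nq$ in a moment sense, and sampling fraction $p\le1/2$, the minimax Wasserstein risk for the normalized $r$-codegree distribution has order
\[
\min\Big\{1,\ \big[npq^r\log\big(e+1/(npq^{3r})\big)\big]^{-1/2}\Big\}.
\]
It is attained by an estimator with no tuning parameter, and consistent recovery is possible if and only if $npq^r\log(e/q)\to\infty$. We also find the minimax risk for H\"older test functions of every order, and the minimax risk for the degree distribution under a bound on the maximum degree. The upper and lower bounds match up to constants whenever $nq^r$ exceeds a constant multiple of $\log n$. No model for the parent graph is assumed.
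\end{abstract}

\section{Introduction}\label{sec:intro}

How much does an induced subgraph reveal about the degree distribution of the network from which it was drawn? \citet{Frank1980} found the linear relation between the sampled and the true degree frequencies and inverted it. The inverse is very unstable, while the uncorrected distribution can look quite unlike the true one \citep{SWM2005}. \citet{ZKS2015} therefore treated the question as an ill-posed inverse problem, and proposed a penalized estimator which they assessed numerically. To our knowledge, neither the best possible accuracy nor the smallest sampling fraction that permits consistent recovery has been determined.

This paper determines both, for degrees and for $r$-codegrees, that is, numbers of common neighbors of $r$ vertices. Suppose that the parent graph has $n$ vertices and degrees of order $nq$, and that each vertex is retained with probability $p$. Our first result (Theorem~\ref{thm:wasserstein}) is that the minimax Wasserstein risk, for codegrees divided by $nq^r$, has order
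\begin{equation}\label{eq:headline}
1\wedge\frac1{\sqrt{npq^r\,\log\big(e+1/(npq^{3r})\big)}}.
\end{equation}
A single normalized codegree is observed with error of order $(npq^r)^{-1/2}$. Thus deconvolution improves on this error exactly when $npq^{3r}\to0$. It can succeed even if $npq^r\to0$, when almost all sampled $r$-sets have no sampled common neighbor. Our second result (Theorem~\ref{thm:holder}) gives the minimax risk over H\"older test functions of any order. Our third (Theorem~\ref{thm:bounded}) shows that a bound on the maximum degree leaves the rate unchanged until the sampled degrees become logarithmic, and identifies the faster rate that holds below that point.

The starting point is the work of \citet{DM2026}. Under graph-limit and bounded-codegree assumptions, they prove a functional central limit theorem at rate $(np)^{-1/2}$ for the uncorrected sampled codegree distribution. Their test functions lie in $C^{1,\alpha}$, where $\alpha$ must exceed both $1/2$ and a threshold that depends on the sparsity. They show by two examples that the uncorrected distribution can fail when either condition is violated. We show that, over classes of graphs defined by their degrees, both obstructions apply to \emph{every} estimator (Corollary~\ref{cor:rootn}), and we find the optimal rate on the far side of each.

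Minimax theory for this sampling design was developed by \citet{KW2018} for the count of a fixed motif; see \citet{BDM2022} for the corresponding limit theory. For disjoint sets whose elements are sampled, \citet{MRTW2013} gave Cram\'er--Rao bounds for the distribution of set sizes. \citet{GGY2026} study exact recovery of the degree sequence from many independent induced subgraphs. \citet{LL2026} prove limit theorems for the degree distribution of a fully observed graphon model. Here there is one sample, and the parent is fixed and arbitrary.

The closest rates in the literature concern independent observations. For $k$ coins tossed $t$ times each, \citet{TKV2017} and \citet{VKVK2019} studied the distribution of the biases, and the latter obtained the Wasserstein rate $(t\log k)^{-1/2}$ for $\log k\lesssim t\lesssim k^{2/9-\varepsilon}$; see also \citet{HJW2018}. \citet{JPW2020} estimated the profile of an urn in total variation from a Bernoulli sample. We borrow from them the minimum-distance method, the use of the three-lines theorem (which they credit to \citealp{PSW2017}), and a singular inner function for one of the lower bounds. Sampled codegrees are strongly dependent, and the logarithm in \eqref{eq:headline} measures the effect of this dependence. Obtaining it at all densities requires a stability estimate that loses no polynomial factor, which is the main analytic step of the paper.

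\subsection{Asymptotic notation}

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $r$ and, when H\"older classes are involved, on the parameters $s$ and $M$ introduced below. We write $a\asymp b$ if $a\lesssim b\lesssim a$. All estimates are nonasymptotic. The norm of $\ell^1(\N_0)$ is $\|\cdot\|_1$, total variation distance is $\TV$, and $(x)_j=x(x-1)\cdots(x-j+1)$.

\subsection{Setup and sampling design}

Fix $r\ge1$, and let $G$ be a simple graph on $[n]$, with $n\ge r$. Let $d_S$ be the number of common neighbors of a vertex set $S$, and write $d_v=d_{\{v\}}$. The target is the $r$-codegree distribution
\[
\nu_G:=\binom nr^{-1}\sum_{|S|=r}\delta_{d_S},
\]
which for $r=1$ is the degree distribution.

\begin{definition}[Subgraph sampling]
Let $0<p\le1/2$, and let $X_1,\dots,X_n$ be independent $\operatorname{Ber}(p)$ variables. We observe the subgraph $\tld G$ induced by $\tld V=\{v:X_v=1\}$. An \emph{estimator} is a possibly randomized map from $\tld G$ to probability measures on $[0,\infty)$. It may use $n$, $p$ and the vertex labels.
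\end{definition}

Put $X_S=\prod_{v\in S}X_v$, and let $\tld d_S$ be the number of common neighbors of $S$ in $\tld V$. Then $\tld d_S\sim\Bin(d_S,p)$, independently of $X_S$. For a law $\mu$ on $\N_0$, let $\bar\mu(k)=\mu((k,\infty))$. The mean of $\mu$ is $\|\bar\mu\|_1$, and the Wasserstein distance between two such laws is $W_1(\mu,\nu)=\|\bar\mu-\bar\nu\|_1$.

\subsection{Assumptions}

For $0<q\le1$, consider the classes of graphs on $[n]$ given by
\[
\cG(n,q):=\Big\{G:\frac1n\sum_vd_v^{2r}\le(nq)^{2r}\Big\},\qquad
\cG_\infty(n,q):=\Big\{G:\max_vd_v\le nq\Big\}.
\]
The first contains the second and permits heavy-tailed degrees. Throughout,
\begin{equation}\label{eq:parameters}
N:=np,\quad D:=nq^r,\quad \lambda:=npq^r,\quad m:=q^{-r},\quad
\Lambda:=e+\frac{m^2}{\lambda},\quad L:=\log\Lambda .
\end{equation}
Thus $\lambda=pD$, $N=\lambda m$ and $L\ge1$. The scale of the parent codegrees is $D$, since for $G\in\cG(n,q)$
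\begin{equation}\label{eq:mean}
\|\bar\nu_G\|_1=\binom nr^{-1}\sum_v\binom{d_v}r\le\sum_v\Big(\frac{d_v}n\Big)^r\le D.
\end{equation}
We always assume $D\ge1$. The lower bounds require
\begin{equation}\label{eq:A}
D\ge C_*(1+p\log n),\tag{A}
\end{equation}
where $C_*$ is a sufficiently large constant depending only on $r$. This condition keeps the optimal resolution from being finer than the spacing of the integers.

\subsection{Minimax results}

For $j,k\ge0$, let $\psi_k(j):=\bP(\Bin(k,p)<j)$. Given a law $\mu$ on $\{0,\dots,n\}$, define
\[
\wh H(k):=\frac1{p^r\binom nr}\sum_{|S|=r}X_S\,\psi_k(\tld d_S),\qquad
H_\mu(k):=\sum_d\mu(d)\,\E\,\psi_k(\Bin(d,p)).
\]
Our basic estimator solves a convex program that does not involve $q$:
\begin{equation}\label{eq:estimator}
\wh\nu\in\operatorname*{arg\,min}_{\mu}\|H_\mu-\wh H\|_1 .
\end{equation}

\begin{theorem}\label{thm:wasserstein}
The estimator \eqref{eq:estimator} satisfies
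\[
\sup_{G\in\cG(n,q)}\frac{\E\,W_1(\wh\nu,\nu_G)}{D}\lesssim 1\wedge(\lambda L)^{-1/2}.
\]
Under \eqref{eq:A}, every estimator satisfies the reverse inequality.
\end{theorem}

To describe smooth summaries, fix $M\ge1$ and $s=k+\alpha$, with $k\in\N_0$ and $0<\alpha\le1$. Let $\cB_s$ consist of the functions $f:\R\to\R$ supported in $[-M,M]$ with
\[
\sum_{i\le k}\|f^{(i)}\|_\infty+\sup_{x\ne y}\frac{|f^{(k)}(x)-f^{(k)}(y)|}{|x-y|^\alpha}\le1 .
\]
Define the loss, and the minimax risk over a class $\mathcal C$, by
\[
\|\mu-\nu\|_{-s}:=\sup_{f\in\cB_s}\Big|\int f(x/D)\,(\mu-\nu)(dx)\Big|,\qquad
R_s(\mathcal C):=\inf_{\wh\mu}\sup_{G\in\mathcal C}\E\|\wh\mu-\nu_G\|_{-s}.
\]

\begin{theorem}\label{thm:holder}
Under \eqref{eq:A}, for every $s>0$,
\[
R_s(\cG(n,q))\asymp 1\wedge\Big\{(\lambda L)^{-s/2}+\frac{V_s(m)}{\sqrt N}\Big\},
\qquad
V_s(x):=\begin{cases}
0,&s\le1,\\
x^{3/2-s},&1<s<3/2,\\
\log(ex),&s=3/2,\\
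1,&s>3/2.
\end{cases}
\]
The upper bound does not require \eqref{eq:A}.
\end{theorem}

\begin{theorem}\label{thm:bounded}
Assume \eqref{eq:A} and $D\ge C_*\log n$, and let $s>0$.
\begin{enumerate}
\item[(i)] If $\lambda\ge L$, then $R_s(\cG_\infty(n,q))\asymp R_s(\cG(n,q))$.
\item[(ii)] If $\lambda\le L$ and $r=1$, then $\displaystyle R_s(\cG_\infty(n,q))\asymp1\wedge\Big(\frac{\log(eL/\lambda)}L\Big)^s$.
\end{enumerate}
\end{theorem}

Let $p$ and $q$ now vary with $n$. Since $m^2\le\lambda\Lambda$ and $\Lambda\le em^2(1+1/\lambda)$, the quantities $\lambda L$ and $\lambda\log(e/q)$ tend to infinity together. This gives the first part of the next result. The second follows from Theorem~\ref{thm:bounded} and the identity $N^2=\lambda^3(\Lambda-e)$.

\begin{corollary}\label{cor:threshold}
Under \eqref{eq:A}, uniformly consistent estimation over $\cG(n,q)$ in the loss $W_1/D$ is possible if and only if $npq^r\log(e/q)\to\infty$. For $r=1$, under the conditions of Theorem~\ref{thm:bounded}, $R_1(\cG_\infty(n,q))\to0$ if and only if $np\to\infty$ and $\log^+(1/npq)=o(\log np)$.
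\end{corollary}

\subsection{Examples}

\begin{example}[Degree distributions]
Let $r=1$, and let $d=nq\ge C_*(1+\log n)$. Over graphs with root mean square degree at most $d$, the minimax $W_1$ risk for the unnormalized degrees has order
\[
d\wedge\sqrt{\frac{d}{p\,\log(e+n^2/(pd^3))}} .
\]
If $d\le n^{1-\varepsilon}$, the normalized distribution can be recovered exactly when $p\gg1/(d\log n)$. If instead $d$ bounds the maximum degree, the condition becomes $p\ge n^{-o(1)}/d$.
\end{example}

\begin{example}[Polynomial sparsity]\label{ex:poly}
Let $N\to\infty$ and $q=N^{-\gamma}$, with $0<\gamma<1/r$. Then $D\ge n^{1-r\gamma}$, $\lambda=N^{1-r\gamma}$ and $\Lambda=e+N^{3r\gamma-1}$, so the two classes have the same rate. There is a transition at $r\gamma=1/3$. For $r\gamma\le1/3$,
\[
R_s\asymp\begin{cases}
N^{-s(1-r\gamma)/2},&s\le1,\\
N^{-1/2+r\gamma(3/2-s)},&1<s<3/2,\\
N^{-1/2}\log N,&s=3/2,\\
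N^{-1/2},&s>3/2.
\end{cases}
\]
For $r\gamma>1/3$ and every $s>0$, $R_s\asymp(N^{1-r\gamma}\log N)^{-s/2}+N^{-1/2}$.
\end{example}

\subsection{Necessity of the smoothness conditions}

Example~\ref{ex:poly} gives the exact range of the parametric rate.

\begin{corollary}\label{cor:rootn}
In the setting of Example~\ref{ex:poly}, and for either class, $R_{1+\alpha}=O((np)^{-1/2})$ if and only if
\[
\alpha>\frac12\qquad\text{and}\qquad\alpha\ge\alpha_*:=\frac{r\gamma}{1-r\gamma}.
\]
\end{corollary}

Apart from the endpoint $\alpha=\alpha_*$, these are the two conditions of \citet{DM2026}. The settings differ in that we normalize by the class parameter $q$ instead of the edge density, and assume no graph limit. The graphs behind Corollary~\ref{cor:rootn} have degrees bounded by a constant multiple of their average degree. For $r\ge2$ they do not satisfy the bounded-codegree assumption of that paper.

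\subsection{Overview of the proofs}

One vertex is a common neighbor of a fraction of about $q^r$ of all $r$-sets. The data therefore behave like $m=q^{-r}$ independent measurements, each with noise $\lambda^{-1/2}$. An interval as wide as this noise contains about $m/\sqrt\lambda$ of them, and this is the number whose logarithm appears in $L$.

For the upper bounds, we replace each sampled common neighbor by a geometric number of copies. This turns thinning into the evolution of a critical birth--death process for time $\tau=(1-p)/p$, so that estimation amounts to running a Markov semigroup backward. In Section~\ref{sec:semigroup} we show that the semigroup extends to complex times, with a bound in $\ell^1$ that is uniform in the starting state. Logarithmic convexity then gives a sharp stability estimate. Section~\ref{sec:upper} bounds the noise for an arbitrary parent graph. Smooth test functions are split into frequency bands: low frequencies are estimated without bias, and the others through $\wh\nu$.

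For the lower bounds (Section~\ref{sec:lower}), we build graphs in which the codegrees of a positive fraction of all $r$-sets are the sizes of about $m$ urns. The sample reveals little more than a thinning of each urn. Priors with interlaced supports give the term $(\lambda L)^{-s/2}$. Independent shifts of the urn sizes give the term $V_s(m)/\sqrt N$.

\subsection{Discussion and future directions}

\textbf{Bounded codegrees.} For $r\ge2$, our hard graphs contain many vertices with identical neighborhoods. If all codegrees are required to be of their typical order, the upper bounds remain valid, but faster rates may be possible. We do not determine them.

\textbf{Small degrees and nearly complete samples.} When \eqref{eq:A} fails, or when $p\to1$, the integrality of the codegrees can be exploited. Our lower bounds do not cover these cases.

\textbf{Weighted networks.} For general edge weights, the law of a sampled codegree is not a function of the parent codegree. The reduction to a semigroup is then unavailable.

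\section{Thinning and a birth--death semigroup}\label{sec:semigroup}

This section proves the deterministic estimate behind all upper bounds over $\cG(n,q)$.

\subsection{The semigroup}

Identify $F\in\ell^1(\N_0)$ with its generating function $F(u)=\sum_kF(k)u^k$ on the unit disk. For $\re z>0$ or $z=0$, set
\[
\phi_z(u):=1-\frac{1-u}{1+z(1-u)},\qquad (P_zF)(u):=\frac{F(\phi_z(u))}{1+z(1-u)} .
\]
The variable $w=1/(1-u)$ maps the disk to the half-plane $\re w>1/2$. In this variable $\phi_z$ is translation by $z$, and $P_z$ translates the function $F/w$. Hence $P_zP_{z'}=P_{z+z'}$.

For real $t>0$, $\phi_t$ is the generating function of a variable that equals $0$ with probability $t/(1+t)$ and is otherwise geometric on $\{1,2,\dots\}$ with mean $1+t$. This variable has mean $1$ and variance $2t$. Let $Z_t(d)$ be a sum of $d$ independent copies of it. A law $\mu$ with finite mean satisfies $\bar\mu(u)=(1-\mu(u))/(1-u)$. Consequently $P_t\bar\mu$ is the tail sequence of $Z_t(d)$ when $d\sim\mu$, and
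\begin{equation}\label{eq:smoothing}
\|P_t\bar\mu-\bar\mu\|_1\le\E|Z_t(d)-d|\le\sqrt{2t\|\bar\mu\|_1}.
\end{equation}
Each $P_tu^k$ is a probability generating function, so $P_t$ is a Markov operator and a contraction of $\ell^1$. Differentiation gives $\partial_tP_tF=(1-u)^2(P_tF)'-(1-u)P_tF$. This is the forward equation of the birth--death chain with generator
\begin{equation}\label{eq:generator}
\mathcal Ah(k)=k\{h(k+1)-2h(k)+h(k-1)\}+h(k+1)-h(k).
\end{equation}

Now let $\tau:=(1-p)/p$. Then $Z_\tau(d)$ is a sum of $\Bin(d,p)$ geometric variables with success probability $p$, and a sum of $j$ of these exceeds $k$ with probability $\psi_k(j)$. Therefore
\begin{equation}\label{eq:unbiased}
H_\mu=P_\tau\bar\mu,\qquad \E\wh H=P_\tau\bar\nu_G .
\end{equation}

\subsection{Backward stability}

The operator $-\mathcal A$ is the discrete Laguerre operator, whose evolution at imaginary times was studied by \citet{KT2016}. We need the following $\ell^1$ bound, proved in Appendix~\ref{app:complex}.

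\begin{lemma}\label{lem:complex}
There is an absolute constant $C$ such that $\|P_zF\|_1\le C(|z|/\re z)^2\|F\|_1$ whenever $\re z>0$ and $F\in\ell^1$.
\end{lemma}

The next argument follows the classical method of logarithmic convexity for backward evolution equations; see \citet{AN1963}.

\begin{proposition}\label{prop:stability}
There is an absolute constant $C_0\ge1$ such that, for all $A>0$, $0\le t\le\tau$ and $F\in\ell^1$,
\begin{equation}\label{eq:convexity}
\|P_tF\|_1\le C_0\big(e^{-At/(4\tau)}\|F\|_1+e^A\|P_\tau F\|_1\big).
\end{equation}
If $F=\bar\mu-\bar\nu$, where the laws $\mu$ and $\nu$ have means at most $D'$, then
\begin{equation}\label{eq:stability}
\|F\|_1\lesssim\sqrt{\tau D'/A}+e^A\|P_\tau F\|_1 .
\end{equation}
\end{proposition}

\begin{proof}
Assume $t>0$, and write $x=\|F\|_1$ and $\delta=\|P_\tau F\|_1\le x$. For a finitely supported sequence $c$ with $\|c\|_\infty\le1$, the function
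\[
g(z)=(t/z)^2\sum_kc_k\,(P_zF)(k)
\]
is analytic in the right half-plane. By Lemma~\ref{lem:complex}, $|g|\lesssim x$ on the strip $t/2\le\re z\le2\tau$. On the right edge of the strip, $P_zF=P_{z-\tau}P_\tau F$ and $|z-\tau|\le|z|$, so $|g|\lesssim\delta$ there. The three-lines theorem, followed by a supremum over $c$, gives
\[
\|P_tF\|_1\lesssim x^{1-\vartheta}\delta^{\vartheta},\qquad\vartheta=\frac t{4\tau-t}\ge\frac t{4\tau}.
\]
If $\delta\le e^{-A}x$, the right side is at most $e^{-At/(4\tau)}x$. Otherwise it is at most $x\le e^A\delta$. This proves \eqref{eq:convexity}.

By \eqref{eq:smoothing}, $x\le2\sqrt{2tD'}+\|P_tF\|_1$. Let $A_0=4\log(2C_0)$. If $A<A_0$, take $t=\tau$. If $A\ge A_0$, take $t=\tau A_0/A$, for which \eqref{eq:convexity} gives $\|P_tF\|_1\le x/2+C_0e^A\delta$. In both cases \eqref{eq:stability} follows.
\end{proof}

\section{Proofs of the upper bounds}\label{sec:upper}

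We use two standard facts about binomial laws with $p\le1/2$:
\begin{equation}\label{eq:binomial}
\max_j\bP(\Bin(k,p)=j)\le1\wedge(kp)^{-1/2},\qquad
\TV\big(\Bin(k,p),\Bin(k+\ell,p)\big)\le\ell\big(p\wedge\sqrt{p/k}\big).
\end{equation}
The first follows by Fourier inversion. For the second, one additional trial moves a unimodal law by $p$ times its largest atom.

Fix $G\in\cG(n,q)$ and write $\nu=\nu_G$. Comparing $\wh\nu$ with $\delta_0$ in \eqref{eq:estimator} shows that its mean, which is $\|H_{\wh\nu}\|_1$, is at most $2\|\wh H\|_1$. By \eqref{eq:mean} and \eqref{eq:unbiased},
\begin{equation}\label{eq:hatmean}
\E\|\bar{\wh\nu}\|_1\le2D .
\end{equation}
Hence $\E W_1(\wh\nu,\nu)\le3D$. Also $\|\cdot\|_{-s}\le2$ for differences of laws. In Sections~\ref{sec:variance}--\ref{sec:smooth} we may therefore assume $\lambda L\ge1$. Then
\begin{equation}\label{eq:largeN}
m^2\ge\lambda\quad\Longrightarrow\quad m^2\gtrsim\Lambda/L\quad\text{and}\quad N\gtrsim\Lambda^{1/2}L^{-3/2}.
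\end{equation}
If $m^2<\lambda$, then $N\ge1$. So $N\gtrsim1$ in all cases.

\subsection{Variance estimates}\label{sec:variance}

\begin{lemma}\label{lem:variance}
Let $\Psi$ map $\N_0$ into a Hilbert space, with $\|\Psi(j)\|\le a_0$ and $\|\Psi(j+1)-\Psi(j)\|\le a_1$ for all $j$. Then $U=p^{-r}\binom nr^{-1}\sum_SX_S\Psi(\tld d_S)$ satisfies
\[
\E\|U-\E U\|^2\lesssim\frac{a_0^2}N+\frac{a_1^2(\lambda+1)}m .
\]
\end{lemma}

\begin{proof}
Let $\nabla_vU$ be the change in $U$ when $X_v$ is switched from $0$ to $1$. Only sets that contain $v$, or lie in the neighborhood of $v$, are affected. Thus
\[
\|\nabla_vU\|\lesssim N^{-r}\bigg\{a_0\binom{|\tld V|}{r-1}+a_1\binom{\tld d_v}r\bigg\}.
\]
Use $\E\binom{\Bin(d,p)}i^2\lesssim(dp)^i+(dp)^{2i}$ for $i\le r$, together with $N\gtrsim1$ and the moment condition on $G$. The Efron--Stein inequality then gives
\[
\E\|U-\E U\|^2\le p\sum_v\E\|\nabla_vU\|^2
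\lesssim\frac{a_0^2}N+a_1^2\,\frac{(Nq)^{2r}+(Nq)^r}{N^{2r-1}} .
\]
The last fraction equals $(\lambda+N^{1-r})/m$.
\end{proof}

\begin{lemma}\label{lem:noise}
We have $\E\|\wh H-P_\tau\bar\nu\|_1\lesssim D\lambda^{-1/2}\Lambda^{-1/16}$.
\end{lemma}

\begin{proof}
We compare $\wh H$ with the unobservable sequence
\[
\wh H_0(k)=p^{-r}\binom nr^{-1}\sum_SX_S\ind\{d_S>k\},
\]
whose mean is $\bar\nu$.

\emph{Sampling of the sets.} Let $\mu_v$ be the average of $d_S$ over the $r$-sets containing $v$. Then $\mu_v\le\sum_{u\sim v}(d_u/n)^{r-1}$. By the inequalities of Cauchy--Schwarz and Young,
\[
\sum_v\mu_v^2\le n^{2-2r}\sum_v\sum_{u\sim v}d_vd_u^{2r-2}\le n^{2-2r}\sum_ud_u^{2r}\le nD^2 .
\]
Among the $r$-sets containing $v$, the fraction with $d_S>k$ is at most $1\wedge\mu_v/(k+1)$. Expand the variance of $\wh H_0(k)$, and separate the pairs of sets sharing one vertex from those sharing more. This gives
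\[
\Var\wh H_0(k)\lesssim\frac1N\Big(1\wedge\frac D{k+1}\Big)^2+\frac{\bar\nu(k)}{N^2}.
\]
Summing the square roots over $k<n=Dm$ and using \eqref{eq:mean}, we obtain
\begin{equation}\label{eq:index}
\E\|\wh H_0-\bar\nu\|_1\lesssim D\lambda^{-1/2}\Big(\frac{\log(em)}{\sqrt m}+\frac1{\sqrt N}\Big).
\end{equation}

\emph{Large codegrees.} Since $X_S$ and $\tld d_S$ are independent, for every integer $J\ge0$,
\[
\E\sum_{k\ge J}|\wh H(k)-\wh H_0(k)|\le\int\E\big|(Z_\tau(d)-J)_+-(d-J)_+\big|\,\nu(\mathrm dd).
\]
The integrand is at most $\sqrt{2\tau d}$. For $J=0$, the integral is therefore $\lesssim D\lambda^{-1/2}$. For $J>0$, the integrand is at most $2d\sqrt{\tau/J}$ if $d\ge J/2$. If $d<J/2$, it is at most $\E(Z_\tau(d)-d)^2/(2J)=\tau d/J$. With $J=\lceil TD\rceil$ and $T\ge1$, we get
\begin{equation}\label{eq:tail}
\E\sum_{k\ge J}|\wh H(k)-\wh H_0(k)|\lesssim D\lambda^{-1/2}\big(T^{-1/2}+T^{-1}\lambda^{-1/2}\big).
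\end{equation}
By Jensen's inequality, these bounds also hold for $\sum_{k\ge J}|P_\tau\bar\nu(k)-\bar\nu(k)|$. If $m^2<\lambda$, then $\Lambda\asymp1$, and the lemma follows from \eqref{eq:index} and the case $J=0$. Assume from now on that $m^2\ge\lambda$.

\emph{Remaining codegrees.} Apply Lemma~\ref{lem:variance} to $\Psi(j)=(\psi_k(j))_{k<J}$, in the $\ell^2$ space with weights $w_k=1\vee\sqrt{pk}$. We have $\psi_k(j+1)-\psi_k(j)=\bP(\Bin(k,p)=j)$. This is at most $1/w_k$ by \eqref{eq:binomial}, and its sum over all $k$ is $1/p$. So we may take $a_1^2=1/p$ and $a_0^2=J(1\vee\sqrt{pJ})$. Since $\sum_{k<J}1/w_k\le J\wedge3\sqrt{J/p}$, Cauchy--Schwarz gives
\begin{align}
\E\sum_{k<J}|\wh H(k)-P_\tau\bar\nu(k)|
&\lesssim\frac J{\sqrt N}+\Big(\frac Jp\Big)^{1/4}\sqrt{\frac{\lambda+1}{pm}}\notag\\
&\lesssim D\lambda^{-1/2}\bigg\{\frac T{\sqrt m}+\Big(\frac{T\lambda}{m^2}\Big)^{1/4}\sqrt{1+\frac1\lambda}\bigg\}.\label{eq:bulk}
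\end{align}
Take $T=\Lambda^{1/8}$. By \eqref{eq:largeN}, $\Lambda\asymp m^2/\lambda$ and $1/\lambda\le L$, each factor multiplying $D\lambda^{-1/2}$ in \eqref{eq:index}--\eqref{eq:bulk} is $\lesssim\Lambda^{-1/16}$.
\end{proof}

\subsection{Wasserstein risk}

The case $t=0$ of the next result is the upper bound in Theorem~\ref{thm:wasserstein}.

\begin{proposition}\label{prop:risk}
Let $F=\bar{\wh\nu}-\bar\nu$. For $0\le t\le\tau$,
\[
\E\|P_tF\|_1\lesssim D(\lambda L)^{-1/2}\exp\Big(-\frac{Lt}{128\tau}\Big).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:estimator} and \eqref{eq:unbiased}, $\|P_\tau F\|_1\le2\|\wh H-P_\tau\bar\nu\|_1$. With $A=L/32$, Lemma~\ref{lem:noise} gives
\[
e^A\,\E\|P_\tau F\|_1\lesssim D\lambda^{-1/2}e^{-L/32}\lesssim D(\lambda L)^{-1/2}e^{-L/128}.
\]
Apply \eqref{eq:stability} with $D'=D+\|\bar{\wh\nu}\|_1$, and use \eqref{eq:hatmean} and $\tau\le1/p$. This proves the case $t=0$. The general case follows from \eqref{eq:convexity}.
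\end{proof}

\subsection{Smooth test functions}\label{sec:smooth}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:holder}]
For $s\le1$, we have $\|\wh\nu-\nu\|_{-s}\le(W_1(\wh\nu,\nu)/D)^s$, and Jensen's inequality applies. Let $s>1$. It suffices to estimate $\int f(x/D)\,\nu(dx)$ uniformly over $f\in\cB_s$. Indeed, passing to the law on $\{0,\dots,n\}$ that best fits these estimates at most doubles the error.

\emph{Frequency bands.} Fix a smooth even function $\chi$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $f\in\cB_s$, let $g(x)=e^xf(x)$ and write $g=\sum_{j\ge0}g_j$, where the Fourier transforms are
\[
\mathcal Fg_0=\chi\,\mathcal Fg,\qquad
\mathcal Fg_j(\omega)=\{\chi(2^{-j}\omega)-\chi(2^{1-j}\omega)\}\,\mathcal Fg(\omega),\quad j\ge1 .
\]
For $j\ge1$, the corresponding convolution kernel is a Schwartz function whose moments all vanish. Taylor's formula and the compact support of $g$ give the usual bounds $\|g_j\|_{L^2}\lesssim2^{-js}$ and $\|g_j^{(i)}\|_\infty\lesssim_i2^{j(i-s)}$. Thus $f=\sum_jf_j$ uniformly on $[0,\infty)$, where
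\begin{equation}\label{eq:bands}
f_j(x):=e^{-x}g_j(x),\qquad|f_j^{(i)}(x)|\lesssim_i2^{j(i-s)}e^{-x}.
\end{equation}
Call $j$ \emph{low} if $2^{j+2}\le m\wedge\sqrt\lambda$, and \emph{high} otherwise.

\emph{Low bands.} For $1+\omega^2\le\lambda$, put $\zeta=e^{(-1+i\omega)/D}$ and $z=1+(\zeta-1)/p$. Then $|1-\zeta|^2\le(1+\omega^2)/D^2$ and $1-\re\zeta\ge1/(2D)$. Hence
\[
\re\frac1{1-z}\ge\frac\lambda{2(1+\omega^2)}\ge\frac12,
\]
which means that $|z|\le1$. Also $|z-1|\le\sqrt{1+\omega^2}/\lambda$. The statistic
\[
\wh\varphi(\omega)=p^{-r}\binom nr^{-1}\sum_SX_Sz^{\tld d_S}
\]
is unbiased for $\varphi(\omega)=\int e^{(-1+i\omega)x/D}\nu(dx)$. By Lemma~\ref{lem:variance}, its variance is $\lesssim(1+\omega^2)/N$. For low $j$, we estimate
\[
\int f_j(x/D)\,\nu(dx)=\frac1{2\pi}\int_{|\omega|\le2^{j+1}}\mathcal Fg_j(\omega)\varphi(\omega)\,d\omega
\]
by substituting $\wh\varphi$ for $\varphi$. By Cauchy--Schwarz, the expected supremum of the error over $f$ is $\lesssim2^{j(3/2-s)}N^{-1/2}$. The sum over low $j$ is $\lesssim V_s(m)N^{-1/2}$.

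\emph{High bands.} For high $j$, use $\int f_j(x/D)\,\wh\nu(dx)$. Summation by parts shows that the error is $\langle F,h_j\rangle=\sum_kF(k)h_j(k)$, where $h_j(k)=f_j((k+1)/D)-f_j(k/D)$. Let $K=\lceil s\rceil$. By induction on $K$, \eqref{eq:generator} expresses $\mathcal A^Kh(k)$ as a fixed linear combination of terms $k^l\Delta^ih(k-k')$. Here $\Delta$ is the forward difference, $i\le2K$, $i-l\ge K$, and the shifts $k'$ are bounded in terms of $K$. Hence \eqref{eq:bands} and $D\ge1$ give
\[
\|h_j\|_\infty\lesssim\frac{2^{j(1-s)}}D,\qquad
\|\mathcal A^Kh_j\|_\infty\lesssim\frac{2^{j(1-s)}}D\Big(\frac{4^j}D\Big)^K .
\]
Let $P_t^*$ be the adjoint of $P_t$, a contraction of $\ell^\infty$. For exponentially decaying $h$, the forward equation gives $(P_t^*-I)h=\int_0^tP_v^*\mathcal Ah\,dv$. Therefore $\|(I-P_t^*)^Kh_j\|_\infty\le t^K\|\mathcal A^Kh_j\|_\infty$. Moreover, $I-(I-P_t^*)^K$ is $P_t^*$ times an operator of norm at most $2^K$. It follows that
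\[
\sup_{f\in\cB_s}|\langle F,h_j\rangle|\lesssim\frac{2^{j(1-s)}}D\Big\{\Big(\frac{t4^j}D\Big)^K\|F\|_1+\|P_tF\|_1\Big\}.
\]
By Proposition~\ref{prop:risk}, for any $0\le t\le\tau$ the expectation of this supremum is
\begin{equation}\label{eq:high}
\lesssim2^{j(1-s)}(\lambda L)^{-1/2}\Big\{\Big(\frac{t4^j}D\Big)^K+e^{-Lt/(128\tau)}\Big\}.
\end{equation}
The high bands fall into three ranges.
\begin{itemize}
\item If $4^j>\lambda L$, take $t=0$. The sum of \eqref{eq:high} is $\lesssim(\lambda L)^{-s/2}$.
\item If $\lambda/16<4^j\le\lambda L$, let $y_j=\lambda L/4^j\in[1,16L)$ and take $t=\tau\sqrt{y_j}/(4L)\le\tau$. The expression in braces is $\lesssim y_j^{-K/2}$, so \eqref{eq:high} is $\lesssim(\lambda L)^{-s/2}y_j^{(s-1-K)/2}$. The sum is again $\lesssim(\lambda L)^{-s/2}$.
\item If $m/4<2^j\le\sqrt\lambda/4$, take $t=0$. The sum is $\lesssim m^{1-s}\lambda^{-1/2}=m^{3/2-s}N^{-1/2}\le V_s(m)N^{-1/2}$.\qedhere
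\end{itemize}
\end{proof}

\subsection{Bounded degrees}

The upper bound in Theorem~\ref{thm:bounded}(i) follows from $\cG_\infty\subseteq\cG$. For part (ii) we match moments. Let $y:=1\vee L/\lambda$. Since $m\le n$ and $L\le2\log m+\log(e+1/\lambda)$,
\begin{equation}\label{eq:Kbound}
L/\log(ey)\le2\log n+2 .
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:bounded}(ii)]
Let $K=\lfloor cL/\log(ey)\rfloor$ for a small absolute constant $c>0$. By \eqref{eq:Kbound}, $K\le D$. We may assume $K\ge s+1$, since otherwise the claimed rate is of constant order. For $1\le j\le K$, the statistic
\[
\wh M_j=\frac1{N\lambda^j}\sum_vX_v(\tld d_v)_j
\]
is unbiased for $M_j(\nu):=D^{-j}\int(x)_j\,\nu(dx)$. It is a normalized count of sampled stars with $j$ ordered leaves.

The variance of the count is at most the sum, over intersecting pairs of stars, of $p$ raised to the size of their union. The first star contributes at most $N\lambda^j$. Choose one shared vertex and its position in the second star, in at most $(j+1)^2$ ways. Fill the other $j$ positions, starting with the center if it is still open. Each receives either a vertex of the first star, or a new vertex, for which there are at most $D$ choices at cost $p$. Thus
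\[
\Var\wh M_j\le\frac{(j+1)^2}N\Big(1+\frac{j+1}\lambda\Big)^j\le\frac{(j+1)^2(3y)^j}N .
\]

Let $\wh\mu$ minimize $\sum_{j\le K}|M_j(\mu)-\wh M_j|$ over laws on $\{0,\dots,\lfloor D\rfloor\}$. By Jackson's theorem \citep[Ch.~7]{DL1993}, each $f\in\cB_s$ is within $O(K^{-s})$, uniformly on $[0,1]$, of a polynomial $P$ of degree at most $K$. Newton's formula gives $P(x/D)=\sum_{j\le K}c_j(x)_j/D^j$, where $c_j=P^{(j)}(\xi_j)/j!$ for some $\xi_j\in[0,1]$. A polynomial of degree $K$ that is $O(1)$ on $[0,1]$ is $O(C^K)$ on the disk of radius $2$, with $C$ absolute. So $|c_j|\lesssim C^K$ by Cauchy's estimate. For an absolute constant $C'$, we conclude that
\[
\E\|\wh\mu-\nu\|_{-s}\lesssim K^{-s}+(ey)^{C'K}N^{-1/2}\le K^{-s}+e^{C'cL}N^{-1/2}.
\]
As $K\ge1$, we have $L\ge1/c$ and $\log(1/\lambda)\le cL$. Hence $N=\lambda^{3/2}(\Lambda-e)^{1/2}\gtrsim e^{(1-3c)L/2}$. For small $c$, the second term is $\lesssim e^{-L/8}\lesssim K^{-s}$.
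\end{proof}

\section{Proofs of the lower bounds}\label{sec:lower}

Throughout this section \eqref{eq:A} holds. A small constant $\varepsilon=\varepsilon(r)$ is fixed in Lemma~\ref{lem:coupling}, and $C_*$ is chosen after all other constants.

\subsection{A family of parent graphs}

Set
\[
Q=\lceil8/q\rceil,\qquad b=\lfloor n/(2rQ)\rfloor,\qquad D_1=\lfloor\varepsilon D\rfloor .
\]
Then $8m\le Q^r\le9^rm$ and $b\asymp nq$, and $b\ge2D_1$ if $\varepsilon$ is small. Let $\theta=(\theta_h)_{h\in[Q]^r}$ be integers with $\theta_h\ge D_1$ and $\Sigma:=\sum_h\theta_h\le n/4$. The graph $G_\theta$ has three kinds of vertices.
\begin{itemize}
\item There are $rQ$ disjoint \emph{cells} $C_{i,a}$, with $i\in[r]$ and $a\in[Q]$, each of size $b$.
\item For each $h\in[Q]^r$ there is an \emph{urn} of $\theta_h$ vertices, each joined to all of $C_{1,h_1}\cup\dots\cup C_{r,h_r}$.
\item The remaining vertices, at least $n/4$ in number, are isolated.
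\end{itemize}
An $r$-set with one vertex in each of $C_{1,h_1},\dots,C_{r,h_r}$ has codegree $\theta_h$. The common neighborhood of any other $r$-set of cell vertices is empty or contains at least $Q$ urns. The codegree of a set of urn vertices is a multiple of $b$, and all other $r$-sets have codegree zero. So if $g$ is supported in $(0,2D_1)$, then
\begin{equation}\label{eq:target}
\int g\,d\nu_{G_\theta}=\frac{b^r}{\binom nr}\sum_hg(\theta_h),\qquad\frac{b^r}{\binom nr}\asymp q^r .
\end{equation}

Call a prior on $\theta$ \emph{admissible} if $\theta_h\ge D_1$ and $\E\theta_h^{2r}\le(2D_1)^{2r}$ for all $h$. Let $\Theta$ be the set of $\theta$ with $\Sigma\le n/4$ and $G_\theta\in\cG(n,q)$. An urn vertex has degree $rb\le nq/16$. The degree of a cell vertex is a sum of $Q^{r-1}$ urn sizes, so its $L^{2r}$ norm is $O(\varepsilon nq)$. Also $\E\Sigma=O(\varepsilon n)$. Markov's inequality gives $\bP(\theta\notin\Theta)=O(\varepsilon)$. If all $\theta_h\le2D_1$, then $\theta\in\Theta$ and $G_\theta\in\cG_\infty(n,q)$.

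Let the parent be a uniformly relabeled copy of $G_\theta$. For a fixed estimator $\wh\mu$, put
\[
\mathcal E(g):=\E\Big[\Big|\int g\,d(\wh\mu-\nu_{G_\theta})\Big|\,\ind\{\theta\in\Theta\}\Big].
\]
If $a_i\ge0$ and $x\mapsto\sum_i\pm a_ig_i(Dx)$ belongs to $\cB_s$ for every choice of signs, then
\begin{equation}\label{eq:additive}
\sup_{G\in\cG(n,q)}\E\|\wh\mu-\nu_G\|_{-s}\ge\sum_ia_i\,\mathcal E(g_i).
\end{equation}
For priors with all $\theta_h\le2D_1$, the supremum may be restricted to $\cG_\infty(n,q)$.

Let $Y=(Y_h)$ be the numbers of sampled vertices in the urns. Given $\theta$, they are independent $\Bin(\theta_h,p)$ variables. The isolated vertices carry some information about $\Sigma$, and the next lemma shows that it is harmless.

\begin{lemma}\label{lem:coupling}
For sufficiently small $\varepsilon=\varepsilon(r)$, the following holds. Fix an admissible prior and a function $g$ supported in $(0,2D_1)$. Suppose that two copies $(\theta,Y)$ and $(\theta',Y')$ can be coupled so that
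\[
\bP\Big(Y=Y',\ \Big|\sum_hg(\theta_h)-\sum_hg(\theta_h')\Big|\ge\delta\Big)\ge\frac1{20}.
\]
Then $\mathcal E(g)\gtrsim q^r\delta$ for every estimator.
\end{lemma}

\begin{proof}
Use the same sample of cell vertices in both copies. Given all these variables, couple the two numbers of sampled isolated vertices optimally. When $\theta,\theta'\in\Theta$, \eqref{eq:binomial} shows that these numbers differ with conditional probability at most $2|\Sigma-\Sigma'|\sqrt{p/n}$. On $\{Y=Y'\}$,
\[
|\Sigma-\Sigma'|\le\Big|\Sigma-\frac1p\sum_hY_h\Big|+\Big|\Sigma'-\frac1p\sum_hY_h'\Big|,
\]
and each term has expectation at most $\sqrt{\E\Sigma/p}$. So the probability that $\theta,\theta'\in\Theta$ and $Y=Y'$, but the two numbers differ, is $O(\sqrt\varepsilon)$.

For small $\varepsilon$, with probability at least $1/40$, the event in the hypothesis occurs, both parameters lie in $\Theta$, and the sampled graphs are isomorphic. Given its isomorphism class, the labeled sample is uniformly distributed. We may thus arrange that the two samples, and the two estimates, coincide on this event. By \eqref{eq:target}, one of the two errors is then $\gtrsim q^r\delta$. Both errors have the same law, which proves the claim.
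\end{proof}

\subsection{Priors with interlaced supports}

The \emph{thinning} of a law $\pi$ on $\N_0$ is the law of $\Bin(\xi,p)$ with $\xi\sim\pi$.

\begin{lemma}\label{lem:interlace}
Let $1\le\ell\le D_1/2$ be an integer, and partition the urns into groups of sizes $u_1,\dots,u_B$. Suppose that there are $2B$ laws $\pi_{i,0},\pi_{i,1}$, with pairwise disjoint supports in $D_1+\ell\N_0$, such that
\begin{enumerate}
\item[(a)] each has $2r$th moment at most $(2D_1)^{2r}$ and gives mass at least $0.9$ to $[D_1,3D_1/2]$;
\item[(b)] the thinnings of $\pi_{i,0}$ and $\pi_{i,1}$ are within $1/(2u_i)$ in total variation.
\end{enumerate}
Then $R_s(\cG(n,q))\gtrsim(\ell/D)^s$. If all supports lie in $[D_1,2D_1]$, the same holds for $\cG_\infty(n,q)$.
\end{lemma}

\begin{proof}
Draw independent uniform bits $\eta_i$, and then draw the urn sizes in group $i$ independently from $\pi_{i,\eta_i}$. Fix a smooth function $\beta$ supported in $[-1/2,1/2]$, with $\beta(0)=1$. Let $g_i(x)$ be the sum of $(-1)^\eta\beta((x-a)/\ell)$ over $\eta\in\{0,1\}$ and the points $a\le3D_1/2$ in the support of $\pi_{i,\eta}$.

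Form $\theta'$ by flipping $\eta_i$ and redrawing group $i$. By (b), we can arrange that $Y=Y'$ with probability at least $1/2$. The sums $\sum_hg_i(\theta_h)$ and $\sum_hg_i(\theta_h')$ have weakly opposite signs. By (a) and Markov's inequality, the first has modulus at least $u_i/2$ with probability at least $0.8$. Lemma~\ref{lem:coupling} gives $\mathcal E(g_i)\gtrsim q^ru_i$. The bumps have disjoint interiors, so \eqref{eq:additive} applies with $a_i\asymp(\ell/D)^s$. Finally, $q^r\sum_iu_i\asymp1$.
\end{proof}

We use two kinds of pairs. For the first, let $\xi_0$ and $\xi_1$ be $\Bin(K,1/2)$ variables conditioned to be even and odd, respectively. For $k\ge D_1$, the generating functions of the thinnings of $k+\ell\xi_0$ and $k+\ell\xi_1$ differ by
\[
2\zeta^k\Big(\frac{1-\zeta^\ell}2\Big)^K,\qquad\zeta=1-p+pu .
\]
Attach $\zeta^{k_0}$, where $k_0=\lfloor D_1/K\rfloor$, to each of the $K$ factors. The $\ell^1$ norm is submultiplicative, so \eqref{eq:binomial} bounds the total variation distance between the thinnings by
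\begin{equation}\label{eq:parity}
\big\{\ell\big(p\wedge\sqrt{p/k_0}\big)\big\}^K .
\end{equation}
The second kind has heavy tails, and is constructed in Appendix~\ref{app:inner}.

\begin{lemma}\label{lem:inner}
For every integer $K\ge2r+2$, there are variables $\xi_0,\xi_1$ with disjoint supports in $\N_0$ such that $\E\xi_\eta^{2r}\le(60K)^{2r}$ and, for every integer $\ell\ge1$,
\[
\TV\big(\Bin(\ell\xi_0,p),\Bin(\ell\xi_1,p)\big)\le(1+2K\ell p)\,e^{-K/(2\ell p)} .
\]
\end{lemma}

\begin{proposition}\label{prop:resolution}
There is a constant $C_1=C_1(r)\ge1$ such that the following hold.
\begin{enumerate}
\item[(i)] If $\lambda\ge C_1L$, then $R_s(\cG_\infty(n,q))\gtrsim(\lambda L)^{-s/2}$.
\item[(ii)] If $\lambda\le C_1L$, then $R_s(\cG(n,q))\gtrsim1\wedge(\lambda L)^{-s/2}$.
\item[(iii)] If $\lambda\le C_1L$ and $D\ge C_*\log n$, then $R_s(\cG_\infty(n,q))\gtrsim1\wedge(\log(ey)/L)^s$, where $y=1\vee L/\lambda$.
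\end{enumerate}
\end{proposition}

\begin{proof}
(i) For an integer $K_0$ to be chosen, set
\[
K=\lceil L\rceil+K_0,\qquad\ell=\Big\lfloor\tfrac13\sqrt{k_0/p}\Big\rfloor,\qquad
B=Q^r\wedge\Big\lfloor\frac{D_1}{2(K+1)\ell}\Big\rfloor .
\]
If $C_1$ is large in terms of $K_0$, then $\ell\ge1$, $\ell\asymp D(\lambda K)^{-1/2}$ and $B\gtrsim m\wedge\sqrt{\lambda/K}$, with $B\ge1$. The implied constants do not depend on $K_0$. Split the urns into $B$ nearly equal groups, so that $u_i\lesssim1+m\sqrt{K/\lambda}\lesssim\sqrt{K\Lambda}$. Let $\pi_{i,\eta}$ be the law of $D_1+(i-1)(K+1)\ell+\ell\xi_\eta$, using the pair of the first kind. The supports are disjoint and lie in $[D_1,3D_1/2]$. The bound \eqref{eq:parity} is at most $3^{-K}$, and $u_i3^{-K}\lesssim\sqrt K(\sqrt e/3)^K$. So condition (b) holds for large $K_0$, and Lemma~\ref{lem:interlace} applies.

In the other two parts we use one group. There $m^2\le\lambda\Lambda\le C_1L\Lambda$, so for some $C_2=C_2(r)$,
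\begin{equation}\label{eq:groupsize}
2Q^r(1+2\lambda)\le e^{C_2L}.
\end{equation}

(ii) Put $E=D_1/600$, and set
\[
\ell=\bigg\lfloor\frac E{2r+2}\wedge\frac12\sqrt{\frac E{C_2pL}}\bigg\rfloor,\qquad K=\lfloor E/\ell\rfloor .
\]
Since $m\le n$ and $\lambda\ge p$, we have $pL\lesssim1+p\log n$. By \eqref{eq:A}, $\ell\ge1$ and $\ell/D\asymp1\wedge(\lambda L)^{-1/2}$. Use the laws of $D_1+\ell\xi_\eta$, with $\xi_\eta$ from Lemma~\ref{lem:inner}. The $L^{2r}$ norm of $\ell\xi_\eta$ is at most $D_1/10$, which gives (a). Next, $K\ell p\le\lambda$ and $K/(2\ell p)\ge E/(4\ell^2p)\ge C_2L$. Adding $D_1$ convolves both thinnings with the same law, so \eqref{eq:groupsize} gives (b).

(iii) Use the pair of the first kind, with $k=D_1$, $K=\lceil C_3L/\log(ey)\rceil$ and $\ell=\lfloor D_1/(2K)\rfloor$. By \eqref{eq:Kbound}, $\ell\ge1$. For large $C_3$,
\[
\frac K\lambda\ge\frac{C_3\,y}{C_1\log(ey)}\ge\sqrt{ey}.
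\]
Hence \eqref{eq:parity} is at most $(\lambda/K)^K\le e^{-C_3L/2}$. Taking $C_3\ge2C_2$ gives (b), and $\ell/D\asymp1/K$.
\end{proof}

\subsection{Independent shifts of the urns}

\begin{proposition}\label{prop:shifts}
Let $s>1$, $c_1=\sqrt\varepsilon/8$ and $B_*=m\wedge c_1\sqrt\lambda$. If $B_*\ge1$, then
\[
R_s(\cG_\infty(n,q))\gtrsim V_s(B_*)N^{-1/2}.
\]
\end{proposition}

\begin{proof}
Number the urns $h=0,\dots,Q^r-1$. Let
\[
k_h=D_1+\Big\lfloor\frac{hD_1}{2Q^r}\Big\rfloor,\qquad\ell=\Big\lfloor\tfrac13\sqrt{D_1/p}\Big\rfloor,\qquad\theta_h=k_h+\ell\eta_h,
\]
where the $\eta_h$ are independent uniform bits. Then $\ell\ge1$, $\ell\asymp D\lambda^{-1/2}$ and $16B_*\ell\le D_1$. In particular, $\theta_h\le2D_1$.

By \eqref{eq:binomial}, we can write $\Bin(k_h+\ell\eta,p)=\frac23\kappa_h+\frac13\kappa_{h,\eta}$ for laws $\kappa_h,\kappa_{h,0},\kappa_{h,1}$. Couple two copies independently for each $h$, as follows. With probability $2/3$, draw $Y_h=Y_h'$ from $\kappa_h$, and draw $\eta_h,\eta_h'$ independently. Otherwise draw $\eta_h=\eta_h'$, and then draw $Y_h=Y_h'$ from $\kappa_{h,\eta_h}$. For any $g$,
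\[
Z:=\sum_h\{g(\theta_h)-g(\theta_h')\}=\sum_h(\eta_h-\eta_h')\{g(k_h+\ell)-g(k_h)\}.
\]
The variables $\eta_h-\eta_h'$ are independent, symmetric, and nonzero with probability $1/3$. Thus $\E Z^4\le6(\E Z^2)^2$. The Paley--Zygmund inequality gives $\bP(Z^2\ge\E Z^2/4)\ge3/32$. By Lemma~\ref{lem:coupling}, for $g$ supported in $(0,2D_1)$,
\begin{equation}\label{eq:shift}
\mathcal E(g)\gtrsim q^r\Big(\sum_h\{g(k_h+\ell)-g(k_h)\}^2\Big)^{1/2}.
\end{equation}

Fix a smooth function $\beta_1$ supported in $[-1/2,1/2]$, with $\beta_1(x)=x$ for $|x|\le1/4$. For $B\le B_*$ a power of two, put $w=D_1/(2B)\ge8\ell$ and
\[
g_{B,i}(x)=\beta_1\Big(\frac{x-D_1-iw}w\Big),\qquad0\le i<B .
\]
Since $Q^r\ge8B$, at least $Q^r/(16B)$ indices $h$ satisfy $hD_1/(2Q^r)\in[iw,iw+w/8]$. For each of them, $g_{B,i}(k_h+\ell)-g_{B,i}(k_h)=\ell/w\asymp B\lambda^{-1/2}$. So \eqref{eq:shift} gives $\mathcal E(g_{B,i})\gtrsim\sqrt{B/N}$.

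For one value of $B$, \eqref{eq:additive} applies with weights $\asymp B^{-s}$, and yields the lower bound $B^{3/2-s}N^{-1/2}$. Take $B=1$ if $s>3/2$, and take the largest permitted $B$ if $s<3/2$. If $s=3/2$, all values of $B$ can be used together. Indeed, for $f(x)=\sum_{B,i}\pm B^{-3/2}g_{B,i}(Dx)$, both $f$ and $f'$ are uniformly bounded, and
\[
|f'(x)-f'(x')|\lesssim\sum_B\big(B^{-1/2}\wedge B^{1/2}|x-x'|\big)\lesssim|x-x'|^{1/2}.
\]
Each $B$ then contributes $\gtrsim N^{-1/2}$, and there are $\asymp\log(eB_*)$ of them.
\end{proof}

\subsection{Completion of the proofs}

Parts (i) and (ii) of Proposition~\ref{prop:resolution} give
\begin{equation}\label{eq:firstterm}
R_s(\cG(n,q))\gtrsim1\wedge(\lambda L)^{-s/2}.
\end{equation}
Since $\|\cdot\|_{-1}\le W_1/D$, this completes the proof of Theorem~\ref{thm:wasserstein}, and of Theorem~\ref{thm:holder} for $s\le1$. For $s>1$, it remains to obtain the lower bound $1\wedge V_s(m)N^{-1/2}$.

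Suppose first that $c_1\sqrt\lambda\ge1$. If $m^2\le\lambda$ or $s>3/2$, then $V_s(B_*)\asymp V_s(m)$, and Proposition~\ref{prop:shifts} suffices. Otherwise $m^2/\lambda\asymp\Lambda$ and $B_*\asymp\sqrt\lambda$. For $s<3/2$,
\[
V_s(m)N^{-1/2}=\lambda^{-s/2}(m^2/\lambda)^{(1-s)/2}\lesssim(\lambda L)^{-s/2},
\]
so \eqref{eq:firstterm} suffices. For $s=3/2$, we have $V_s(m)\lesssim V_s(B_*)+L$ and
\[
LN^{-1/2}=L\lambda^{-3/4}(m^2/\lambda)^{-1/4}\lesssim(\lambda L)^{-3/4},
\]
so the two bounds together suffice.

Suppose next that $c_1\sqrt\lambda<1$. If $\lambda L<1$ or $m^2<\lambda$, then $\lambda L\lesssim1$, and \eqref{eq:firstterm} is of constant order. Otherwise \eqref{eq:largeN} and $m\lesssim\Lambda^{1/2}$ give $V_s(m)N^{-1/2}\lesssim L^{-s/2}\lesssim(\lambda L)^{-s/2}$. This proves Theorem~\ref{thm:holder}.

Finally, assume $D\ge C_*\log n$. If $\lambda\ge L$, parts (i) and (iii) of Proposition~\ref{prop:resolution} give \eqref{eq:firstterm} for $\cG_\infty(n,q)$, because $1/L\asymp(\lambda L)^{-1/2}$ when $L\le\lambda\le C_1L$. Proposition~\ref{prop:shifts} already concerns that class, so the preceding argument proves Theorem~\ref{thm:bounded}(i). The lower bound in Theorem~\ref{thm:bounded}(ii) is Proposition~\ref{prop:resolution}(iii).\qed

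\appendix

\section{Proof of Lemma~\ref{lem:complex}}\label{app:complex}

It suffices to bound $\|P_zu^k\|_1$ uniformly in $k\ge0$. We use the Carlson--Beurling argument, which controls Fourier coefficients by the $L^2$ norms of a function and its derivative. Write $t=\re z$ and $\kappa=|z|/t\ge1$. For $u=e^{i\vartheta}$, let
\[
w=\frac1{1-u}=\frac12+iy,\qquad\zeta=w+z .
\]
Then $dw/d\vartheta=iw(w-1)$ and $|d\vartheta|=|dy|/|w|^2$. Also $\phi_z=1-1/\zeta$ and $|\phi_z|^2=1-2t/|\zeta|^2$. We must bound the $\ell^1$ norm of the Fourier coefficients of the smooth periodic function
\[
h(\vartheta)=u^{-k}P_zu^k=\Big(\frac{\phi_z}u\Big)^k\frac w\zeta .
\]

Since $|z|=\kappa t\le\kappa|\zeta|$ and $|\zeta-\frac12|\le|\zeta|$, we have $|w|\le2\kappa|\zeta|$ and $|2w-1+z|\le3\kappa|\zeta|$. Direct differentiation gives
\[
\Big|\frac d{d\vartheta}\frac{\phi_z}u\Big|=\frac{|z|\,|2w-1+z|}{|\zeta|^2}\le\frac{3\kappa^2t}{|\zeta|},\qquad
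\Big|\frac d{d\vartheta}\frac w\zeta\Big|=\frac{|z|\,|w|^2}{|\zeta|^2}\le2\kappa^2t\,\Big|\frac w\zeta\Big| .
\]
From $|\phi_z|^2\le e^{-2t/|\zeta|^2}$ and $t/|\zeta|^2\le1/2$, we obtain
\[
|\phi_z|^{2k}\le\frac{|\zeta|^2}{|\zeta|^2+tk},\qquad
|\phi_z|^{2(k-1)}\le\frac{4|\zeta|^4}{(|\zeta|^2+tk)^2}\quad(k\ge1).
\]
Put $\varsigma^2=(t+\frac12)^2+tk$, so that $|\zeta|^2+tk=\varsigma^2+(y+\operatorname{Im}z)^2$. Since $|w/\zeta|^2\,|d\vartheta|=|dy|/|\zeta|^2$,
\[
\int_0^{2\pi}|h|^2\,d\vartheta\le\frac\pi\varsigma,\qquad
\int_0^{2\pi}|h'|^2\,d\vartheta\lesssim\kappa^4\Big(\frac{t^2k^2}{\varsigma^3}+\frac{t^2}\varsigma\Big)\lesssim\kappa^4\varsigma .
\]
Let $h_j$ be the Fourier coefficients of $h$. As $\varsigma\ge1/2$, Cauchy--Schwarz and Parseval's identity give
\[
\Big(\sum_j|h_j|\Big)^2\le\sum_j\frac1{1+j^2/\varsigma^2}\cdot\sum_j\Big(1+\frac{j^2}{\varsigma^2}\Big)|h_j|^2\lesssim\varsigma\cdot\frac{\kappa^4}\varsigma=\kappa^4 .
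\]
This proves the lemma.\qed

\section{Proof of Lemma~\ref{lem:inner}}\label{app:inner}

Let $v(z)=(1+z)/(1-z)$, which has positive real part in the unit disk, and define
\[
\Phi(z)=\frac{(1-z)^2}4\,e^{-v(z)},\qquad\Phi(z)^K=\sum_{k\ge0}\sigma_kz^k .
\]
The singular inner factor $e^{-Kv}$ is the one used by \citet{JPW2020}. The power of $1-z$ supplies the moments that we need.

\emph{Moments.} Let $|z|<1$ and $|\zeta-z|=|1-z|^2/4$. Then $\frac12|1-z|\le|1-\zeta|\le\frac32|1-z|$, and so $|v(\zeta)-v(z)|\le1$. It follows that $|\Phi(\zeta)|\le\frac{9e}{16}|1-z|^2$. By Cauchy's estimate, the $K$th derivative of $\Phi^K$ is at most $7^KK!$ in modulus on the unit disk. Hence $\binom kK|\sigma_k|\le7^K$, and $|\sigma_k|\le(7K/k)^K$ for $k\ge K$. Since $K\ge2r+2$,
\[
\sum_{k>14K}k^{2r}|\sigma_k|\le2^{-K}(14K)^{2r+1}\le7(14K)^{2r}.
\]
The $\sigma_k$ are real, $\sum_k\sigma_k=\Phi(1-)^K=0$, and $\sum_k|\sigma_k|\ge\Phi(-1)^K=1$. So the positive and negative parts of $\sigma$ have the same mass $\varrho\ge1/2$. Let $\xi_0$ and $\xi_1$ have these parts, divided by $\varrho$, as their laws. Their supports are disjoint, and $\E\xi_\eta^{2r}\le15(14K)^{2r}\le(60K)^{2r}$.

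\emph{Thinning.} The generating functions of the two thinned laws differ by
\[
g(u)=\varrho^{-1}\Phi(\zeta^\ell)^K,\qquad\zeta=1-p+pu .
\]
For $|u|<1$, we have $\re v(\zeta)\ge1/p-1\ge1/(2p)$. The identity $v(\zeta^\ell)=\ell^{-1}\sum_{\omega^\ell=1}v(\omega\zeta)$ then gives $\re v(\zeta^\ell)\ge1/(2\ell p)$. In the unit disk, $|\Phi|\le|e^{-v}|$ and $|\Phi'|\le\frac32|e^{-v}|$. With $\delta=e^{-K/(2\ell p)}$, we deduce that $|g|\le2\delta$ and $|g'|\le3K\ell p\,\delta$ there. By Cauchy--Schwarz and Parseval's identity, the coefficients of $g$ have $\ell^1$ norm at most
\[
2\delta+\frac\pi{\sqrt6}\cdot3K\ell p\,\delta\le(2+4K\ell p)\,\delta .
\]
The total variation distance is half of this norm.\qed

\end{document}
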